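\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oG}{\overline{\Gamma}}
\DeclareMathOperator{\Tr}{Tr}

\title{Many Strongly Regular Graphs from Non-isotropic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We decide exactly which strongly regular orthogonality graphs on non-isotropic
points of polar spaces, and which tangent graphs $NU(n,q)$, are determined by
their parameters. This includes $NU(4,q)$, the case left open by Ihringer,
Pavese, and Smaldore. We also treat all tangent graphs $NO^\pm(n,q)$ of
parabolic quadrics with $n\geq5$, except for $NO^-(5,q)$. For fixed $q$, each of
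these graphs, and each collinearity graph of a polar space, shares its
parameters with $\exp(\Omega(v\log^2v))$ pairwise non-isomorphic graphs, where
$v$ is the number of vertices.
\end{abstract}

\section{Introduction}

A graph is determined by its spectrum if every graph with the same adjacency
eigenvalues is isomorphic to it. For a strongly regular graph this is the same
as being determined by its parameters. The usual tool for disproving this
property is switching, for instance that of Godsil and McKay \cite{GM} or of
Wang, Qiu, and Hu \cite{WQH}.

The non-isotropic points of polar spaces carry the following strongly regular
graphs \cite[Chapter 3]{BvM}. Here $n$ is the vector space dimension and
$\epsilon=\pm$.
\begin{itemize}
\item $NO^{\epsilon\perp}(n,q)$ is the orthogonality graph on one type of
non-singular points of a quadric. Here $q=2$ and $n$ is even, or $q=3$, or
$q=5$ and $n$ is odd.
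\item $NU(n,q)$ is the graph on the non-isotropic points of a Hermitian form
on $\FF_{q^2}^n$, adjacent when on a tangent. For $q=2$ its complement is the
orthogonality graph.
\item $NO^\epsilon(n,q)$, with $n$ odd and $q\geq3$, is the graph on the
hyperplanes of type $\epsilon$ of a parabolic quadric, adjacent when their
intersection is degenerate. For odd $q$ this is the tangent graph on one type
of non-singular points.
\end{itemize}

Ihringer and Munemasa \cite{IM} proved that the orthogonality graphs in this
list are not determined by their parameters if $n\geq6$; the quadrics over
$\FF_2$ are due to Hui and Rodrigues \cite{HR}. They asked about the tangent
graphs. Ihringer, Pavese, and Smaldore \cite{IPS} answered this for $NU(n,q)$
with $n\neq4$. A second graph with the parameters of $NU(4,3)$ was found by
computer in \cite{CRS}. Our first result closes the remaining gaps, apart from
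one family.

\begin{theorem}\label{thm:range}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] $NO^{\epsilon\perp}(n,q)$ is determined by its spectrum if and only
if $n\leq4$.
\item[(b)] $NU(n,q)$ is determined by its spectrum if and only if
$(n,q)=(3,2)$.
\item[(c)] For $n\geq5$, the graph $NO^\epsilon(n,q)$ is not determined by its
spectrum, except possibly when $n=5$, $\epsilon=-$, and $q\geq4$.
\end{enumerate}
\end{theorem}

To our knowledge the new cases are $n=q=5$ in (a), $n=4$ and $q\geq4$ in (b),
and $q\geq4$ in (c). Our second result replaces the one cospectral mate of
\cite{IM} by very many.

\begin{theorem}\label{thm:many}
Let $\Gamma$ be $NO^{\epsilon\perp}(n,q)$, $NU(n,q)$, $NO^\epsilon(n,q)$, or the
collinearity graph of a finite classical polar space. Let $s$ be the order of
the underlying field and $v$ the number of vertices. Then there are at least
\[
\exp\left(\frac{v\,(\ln v)^2}{8s\ln s}-O(v\ln v)\right)
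\]
pairwise non-isomorphic strongly regular graphs with the parameters of
$\Gamma$. The implied constant depends only on $s$.
\end{theorem}

Brouwer, Ihringer, and Kantor \cite{BIK} obtained many graphs from a
collinearity graph by changing the design on one maximal subspace. Ihringer and
Simoens \cite{IS} explained this by their \emph{design switching}, and observed
that it also applies to certain affine subspaces of non-isotropic points. We
call these subspaces cells. One cell has only $O(\sqrt v)$ vertices. We show
that almost all vertices can be partitioned into cells which can be switched
simultaneously and independently. The result resembles the constructions of
Wallis, Fon-Der-Flaass, Muzychuk, and Kabanov \cite{Wallis,FDF,Muz,Kab}, which
are known to give hyperexponentially many graphs for some of our parameters.
For none of our parameters do we know of an earlier bound beyond
$\exp(O(v\log v))$.

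All our switchings rest on the following standard fact, as does \cite{IS}.

\begin{lemma}\label{lem:gram}
If two finite families $(a_i)$ and $(b_i)$ of vectors in $\RR^C$ have the same
Gram matrix, then there is an orthogonal matrix $M$ with $Ma_i=b_i$ for all $i$.
\end{lemma}

If $\Gamma$ and $\oG$ have adjacency matrices $A$ and $MAM^T$, where $M$ is
orthogonal and $M\one=\one$, then both matrices satisfy the same linear
relation between $A^2$, $A$, $I$, and $J$. So $\oG$ is strongly regular with
the parameters of $\Gamma$ whenever $\Gamma$ is strongly regular. We write
$\chi(B)$ for the characteristic vector of a set $B$.

\section{Affine Designs}

Let $F$ be a field of order $s$ and put $r_m=(s^m-1)/(s-1)$.

\begin{definition}
An \emph{array} on a set $C$ of size $s^m$ is a sequence of $r_m$ functions
$\varphi_j\colon C\to F$ such that each function takes each value $s^{m-1}$
times, and any two of them take each pair of values $s^{m-2}$ times.
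\end{definition}

The level sets of an array are the blocks of an affine design. If $C$ is an
affine space over $F$, then one non-constant affine function for each parallel
class of hyperplanes gives an array, which we call \emph{standard}. Let $N_m$
be the number of arrays on a given set of size $s^m$. The recursive step below
is of a well-known kind, compare \cite{Jung,LLT}. What matters for us is the
growth obtained by iterating it.

\begin{lemma}\label{lem:arrays}
For $m\geq2$ we have $N_m\geq N_{m-1}^s\,(r_{m-1}!)^{s-1}$. Hence, for fixed $s$,
\[
\ln N_m\geq s^m\left(\frac{m^2\ln s}{2s}-O(m)\right).
\]
\end{lemma}

\begin{proof}
Let $|C|=s^{m-1}$. Choose an array $\varphi^a$ on $C$ for each $a\in F$, and a
permutation $\pi_b$ of $\{1,\dots,r_{m-1}\}$ for each $b\in F$, with $\pi_0$ the
identity. On $F\times C$ define $1+sr_{m-1}=r_m$ functions by
\[
\psi_\infty(a,x)=a,\qquad \psi_{b,j}(a,x)=\varphi^a_{\pi_b(j)}(x)+ab .
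\]
Each $\psi_{b,j}$ is equidistributed on each set $\{a\}\times C$, so the pair
$(\psi_\infty,\psi_{b,j})$ is equidistributed. Let $(b,j)\neq(b',j')$. If
$\pi_b(j)\neq\pi_{b'}(j')$, then $(\psi_{b,j},\psi_{b',j'})$ is equidistributed
on each $\{a\}\times C$. Otherwise $b\neq b'$, and prescribing the two values
amounts to prescribing $a$ and the value of $\varphi^a_{\pi_b(j)}$. This leaves
$s^{m-2}$ points. So $\psi$ is an array.

The functions $\psi_{0,j}$ determine all $\varphi^a$. The restrictions of the
$\psi_{b,j}$ to $\{0\}\times C$ then determine all $\pi_b$. This proves the
first inequality. It yields
\[
\frac{\ln N_m}{s^m}-\frac{\ln N_{m-1}}{s^{m-1}}
\geq\frac{(s-1)\ln(r_{m-1}!)}{s^m}=\frac{m\ln s}{s}-O(1),
\]
and the second inequality follows by summation.
\end{proof}

For $s=2$ an array is a Hadamard matrix with a constant column removed. So
there are $2^{\Omega(k\log^2k)}$ Hadamard matrices of order $k=2^m$, more than
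the $2^{O(k\log k)}$ conjectured in \cite{FJZ}.

\section{Polar Spaces}\label{sec:polar}

We describe all our graphs in one way. Let $V$ be a vector space over $F$ with
a non-degenerate form $f$, linear in the first argument. We specify a set
$X\subseteq V$, a group $Z$ acting on $X$, and a non-empty proper subset $S$ of
$F$. The vertices of $\Gamma$ are the $Z$-orbits on $X$. Distinct vertices with
representatives $x$ and $y$ are adjacent if $f(x,y)\in S$.

\begin{enumerate}
\item[(O)] For $NO^{\epsilon\perp}(n,q)$, let $f$ be the polar form of a
quadratic form $Q$ on $\FF_q^n$. Take $X=\{x:Q(x)=c\}$ for some $c\neq0$,
$Z=\{\pm1\}$, and $S=\{0\}$.
\item[(U)] For $NU(n,q)$, let $f$ be a Hermitian form on $\FF_{q^2}^n$. Take
$X=\{x:f(x,x)=1\}$ and $Z=S=\{\zeta:\zeta^{q+1}=1\}$.
\item[(T)] For $NO^\epsilon(n,q)$, let $f$ be the polar form of a quadratic form
$Q$ of type $\epsilon$ on $\FF_q^{n+1}$, and fix $e$ with $Q(e)=1$. Take
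$X=\{x:Q(x)=0,\ f(x,e)=1\}$, let $Z$ be generated by $x\mapsto e-x$, and let
$S=\{0,1\}$.
\item[(P)] For a collinearity graph, let $X$ be the set of non-zero vectors in
the points of the polar space, $Z=F^*$, and $S=\{0\}$. A parabolic quadric in
even characteristic is replaced by the isomorphic symplectic space.
\end{enumerate}

Model (T) works in every characteristic. The vertex $\{x,e-x\}$ stands for the
hyperplane $\langle x,e\rangle^\perp$ of the parabolic space $e^\perp$. Every
hyperplane of type $\epsilon$ arises once, because its perp is a hyperbolic
line through $e$, in which $e$ is uniquely a sum of two singular vectors. The
half-discriminant of $Q$ on $\langle x,e-x,y\rangle$ is $\pm t(1-t)$ with
$t=f(x,y)$. So two hyperplanes have a degenerate intersection exactly when
$t\in\{0,1\}$.

Call a subspace $R$ \emph{singular} if $f$, and $Q$ where present, vanish on
it. In case (T) we also require $R\subseteq e^\perp$.

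\begin{lemma}\label{lem:adjust}
Let $R$ be singular and $y\in V\setminus R^\perp$. In case \textup{(T)} assume
$f(y,e)=1$. Then $y+R$ meets $X$.
\end{lemma}

\begin{proof}
As $u$ runs through $R$, the value $Q(y+u)=Q(y)+f(u,y)$ runs through $\FF_q$.
In the Hermitian case so does $f(y+u,y+u)=f(y,y)+f(u,y)+f(u,y)^q$. In the
symplectic case $y\in X$.
\end{proof}

\begin{definition}
A \emph{cell} of dimension $m$ is a set $x+R$, where $x\in X$ and $R$ is a
singular $m$-space with $R\subseteq x^\perp$ and $x\notin R$.
\end{definition}

A cell is contained in $X$, and its vectors represent distinct vertices. If $Z$
consists of scalars, this is because $x\notin R$. In case (T), an equation
$e-y=y'$ with $y,y'\in x+R$ would give $2y-e\in R$, whereas $Q(2y-e)=-1$. So we
can view a cell as a set of vertices. Its affine structure does not depend on
the representatives, since $Z$ acts affinely. As $f$ is constant on pairs from
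a cell, a cell is a clique or a coclique.

Let $C_i=x_i+R_i$, $1\leq i\leq t$, be cells of dimension $m$ which are disjoint
as sets of vertices. Assume that all $R_i$ lie in one singular subspace. Fix a
standard array $(\lambda_{ij})_j$ on each $C_i$. For $u\in R_i$ and $w\in R_k$
we have
\begin{equation}\label{eq:split}
f(x_i+u,x_k+w)=f(x_i,x_k)+f(u,x_k)+f(x_i,w).
\end{equation}
For each pair $i<k$, choose $j$ and $l$ such that the second summand is a
function of $\lambda_{ij}$ and the third is a function of $\lambda_{kl}$. Then
there is a set $E\subseteq F\times F$ such that
\[
z\in C_i\text{ and }z'\in C_k\text{ are adjacent}
\iff(\lambda_{ij}(z),\lambda_{kl}(z'))\in E .
\]
Likewise, for a vertex $y$ in none of the cells, the neighbors of $y$ in $C_i$
are given by a condition $\lambda_{ij}(z)\in E$ for some $j$ and some
$E\subseteq F$.

\begin{theorem}[Switching in many cells]\label{thm:switch}
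Choose any array $(\varphi_{ij})_j$ on each $C_i$. Construct $\oG$ from $\Gamma$
by replacing $\lambda$ with $\varphi$ in the adjacency rules above, keeping all
other adjacencies. Then $\oG$ is strongly regular with the parameters of
$\Gamma$.
\end{theorem}

\begin{proof}
The intersection sizes of the level sets are the same for all arrays. By
Lemma~\ref{lem:gram} there is an orthogonal matrix $M_i$ with
$M_i\,\chi(\lambda_{ij}=a)=\chi(\varphi_{ij}=a)$ for all $j$ and $a$. Summing
over $a$ gives $M_i\one=\one$. Let $M=\mathrm{diag}(M_1,\dots,M_t,I)$.

The $(i,i)$ block of the adjacency matrix $A$ is $0$ or $J-I$, so it is
unchanged in $MAM^T$. The $(i,k)$ block is
\[
\sum_{(a,b)\in E}\chi(\lambda_{ij}=a)\,\chi(\lambda_{kl}=b)^T ,
\]
and it becomes the same sum with $\varphi$ in place of $\lambda$. The same holds
for the blocks between a cell and a remaining vertex. Hence $MAM^T$ is the
adjacency matrix of $\oG$.
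\end{proof}

For $t=1$ this is an instance of design switching \cite{IS}.

\section{The Number of Cospectral Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $U$ be a maximal singular subspace and $d=\dim U$. In all four cases
$\dim V\leq2d+2$ and $v=\Theta(s^{2d})$. We may assume that $d$ is large. Put
$m=d-1$, so that
\[
m=\frac{\ln v}{2\ln s}+O(1).
\]
The sets $x+(U\cap x^\perp)$ with $x\in X\setminus U^\perp$ are cells of
dimension $m$. They partition $X\setminus U^\perp$ and are permuted by $Z$. So
the vertices outside $U^\perp$ are partitioned into cells $C_1,\dots,C_t$. Since
$|U^\perp|\leq s^{d+2}$, we have $ts^m=v-O(\sqrt v)$. Theorem~\ref{thm:switch}
gives a graph $\oG$ for each of the $N_m^t$ choices of arrays.

\textbf{Claim.} The labeled graph $\oG$ determines the partition of $C_i$ into
the level sets of $\varphi_{ij}$, for all $i$ and $j$.

Write $C_i=x+R$, and let $\ell$ be the linear part of $\lambda_{ij}$. Say that a
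cell $C_k=y+R'$ has \emph{direction} $j$ if $f(\cdot,y)$ restricts to a non-zero
multiple of $\ell$ on $R$. This notion does not depend on the arrays. Let
$z_1,z_2\in C_i$. If $\varphi_{ij}(z_1)=\varphi_{ij}(z_2)$, then in $\oG$ the
vertices $z_1$ and $z_2$ have the same neighbors in every cell of direction
$j$. It suffices to prove the converse.

Let $\varphi_{ij}(z_1)\neq\varphi_{ij}(z_2)$. Take $a\in S$ and
$b\in F\setminus S$, and define $c\neq0$ by
$c(\varphi_{ij}(z_1)-\varphi_{ij}(z_2))=a-b$. Choose $y\in V$ such that
$f(\cdot,y)=c\ell$ on $R$, and such that $f(y,e)=1$ in case (T). By
Lemma~\ref{lem:adjust}, applied to $U$, we may take $y\in X$. The cell
$C_k=y+(U\cap y^\perp)$ has direction $j$. The hyperplanes $R=U\cap x^\perp$ and
$U\cap y^\perp$ of $U$ are distinct, so $f(x,\cdot)$ takes all values on $C_k$.
By \eqref{eq:split}, vertices $z\in C_i$ and $z'\in C_k$ are adjacent in $\oG$
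if and only if
\[
c\,\varphi_{ij}(z)+g(\varphi_{kl}(z'))\in S,
\]
for some $l$ and some permutation $g$ of $F$. Choose $z'$ such that the
left-hand side is $a$ for $z=z_1$. Then it is $b$ for $z=z_2$, so $z'$ is
adjacent to $z_1$ but not to $z_2$. This proves the claim.

Thus each labeled graph arises from at most $(s!)^{tr_m}$ choices of arrays, and
each isomorphism class contains at most $v!$ labeled graphs. By
Lemma~\ref{lem:arrays}, the logarithm of the number of isomorphism classes is at
least
\[
t\ln N_m-tr_m\ln(s!)-\ln(v!)\geq v\,\frac{m^2\ln s}{2s}-O(v\ln v).
\]
Substituting the value of $m$ finishes the proof.
\end{proof}

\section{Non-isotropic Points in Large Dimension}\label{sec:large}

Theorem~\ref{thm:many} says nothing about a given small dimension. There we use,
as in \cite{IM,IPS}, the common neighbors of three vertices. From now on we are
in case (O), (U), or (T). Let $\Gamma[x]$ be the set of vertices $z$ with
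$f(z,x)\in S$. This is the neighborhood of $x$ in case (O) with $q$ odd, and the
neighborhood together with $x$ otherwise. We use the same convention for $\oG$,
and put
\[
\nu_\Gamma(x,y,z)=|\Gamma[x]\cap\Gamma[y]\cap\Gamma[z]| .
\]

Let $C=x+R$ be a cell of dimension $2$ with affine coordinates $a,b$. Choose a
standard array containing $a$, $b$, and $a+b$. For distinct $c,c'\in F$, change
it by interchanging the values $c$ and $c'$ of the function $a+b$. Let $\oG$ be
the graph given by Theorem~\ref{thm:switch}. This is a Wang--Qiu--Hu switching
on two parallel lines of $C$, which in case (U) was used in \cite{IPS}. Put
\[
g(c)=|\{(a,b)\in S\times S:a+b=c\}| .
\]

\begin{lemma}\label{lem:change}
There are $y_1,y_2,y_3\in X$ such that the functions $f(\cdot,y_i)$ on $C$ are
$a$, $b$, and $\alpha(a+b)+\beta$, where $\alpha c+\beta\in S$ and
$\alpha c'+\beta\notin S$. Any such $y_1,y_2,y_3$ satisfy
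\[
\nu_{\oG}(y_1,y_2,y_3)=\nu_\Gamma(y_1,y_2,y_3)-g(c)+g(c').
\]
\end{lemma}

\begin{proof}
Suitable $\alpha\neq0$ and $\beta$ exist because $\varnothing\neq S\neq F$. We
have $x\notin R$, and $e\notin\langle x,R\rangle$ in case (T). So every
non-constant affine function on $C$ equals $f(\cdot,y)$ for some $y\in V$, with
$f(y,e)=1$ in case (T). Adding an element of $R$ to $y$ changes neither
condition, so by Lemma~\ref{lem:adjust} we may take $y\in X$.

The vertices $y_i$ are not in $C$, as their functions are not constant. The
switching leaves the neighborhoods of $y_1$ and $y_2$ unchanged, and their
common neighbors in $C$ form $S\times S$. In the neighborhood of $y_3$ it
replaces the line $a+b=c$ by the line $a+b=c'$.
\end{proof}

\begin{theorem}\label{thm:large}
Let $n\geq5$ in case \textup{(U)} and $n\geq6$ in cases \textup{(O)} and
\textup{(T)}. Then $\Gamma$ is not determined by its spectrum.
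\end{theorem}

\begin{proof}
By a theorem of Ax \cite{Ax}, the number of zeros of a polynomial of degree at
most $2$ in at least three variables over $\FF_q$ is divisible by $q$. Prescribe
$f(w,x)$, $f(w,y)$, $f(w,z)$, and in case (T) also $f(w,e)=1$. The solutions $w$
form the empty set or an affine $\FF_q$-space of dimension at least $3$, on
which $X$ is given by one equation of degree at most $2$. So the number of
solutions in $X$ is divisible by $q$.

In cases (O) and (U) we sum over the values in $S^3$ and divide by $|Z|$, which
is prime to $q$. In case (T) each vertex of $\Gamma[x]$ has exactly one
representative $w$ with $f(w,x)=0$, and we sum over the other two values. In all
cases $q$ divides $\nu_\Gamma(x,y,z)$ for all $x,y,z$.

Under our assumptions $x^\perp$ contains a singular $2$-space, so there is a
cell of dimension $2$. By Lemma~\ref{lem:change} it remains to find $c,c'$ with
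$g(c)\not\equiv g(c')\pmod q$. In case (O) we have $g(0)=1$ and $g(1)=0$. In
case (T) we have $q\geq3$, $g(1)=2$, and $g(c')\leq1$ for $c'\notin\{0,1\}$. In
case (U) the $q^2$ values of $g$ sum to $(q+1)^2$, so they are not all congruent
modulo $q$.
\end{proof}

\section{Non-isotropic Points of the Hermitian Surface}\label{sec:herm}

The graph $\Gamma=NU(4,q)$ has no cell of dimension $2$, so we need a different
switching. We reattach a whole tangent plane by a map which preserves norms but
is only $\FF_q$-linear.

Let $q\geq3$ and $F=\FF_{q^2}$. Write $\bar k=k^q$, $N(k)=k\bar k$, and
$\Tr k=k+\bar k$. We regard $F$ as an affine plane over $\FF_q$. A \emph{circle}
is a set $\{k:N(k-k_0)=\rho\}$ with $\rho\in\FF_q^*$. It has $q+1$ points, no
three collinear, and three non-collinear points lie on exactly one circle.

Let $W=F^2$ with $f(w,w')=w_1\bar w_1'-w_2\bar w_2'$, and let $V=F\times W\times F$
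with
\[
f\big((\alpha,w,\beta),(\alpha',w',\beta')\big)
=\alpha\bar\beta'+\beta\bar\alpha'+f(w,w').
\]
Here we allow arbitrary representatives, so distinct non-isotropic points $x,y$
are adjacent if $N(f(x,y))=f(x,x)f(y,y)$.

Let $C$ be the set of vertices $(0,u,t)$, where $t\in F$ and $u$ runs through
representatives of the non-isotropic points of $W$. For fixed $u$ these form a
clique $C_u$, and there are no edges between different $C_u$. Let $D$ be the set
of the other vertices, $y=(1,w,\beta)$ with $c(y):=\Tr\beta+f(w,w)\neq0$. Then
\begin{equation}\label{eq:adj}
(0,u,t)\text{ is adjacent to }y\iff N\big(\bar t+f(w,u)\big)=c(y)f(u,u).
\end{equation}
Put $\tau(w_1,w_2)=(w_1,\bar w_2)$. This map is additive and preserves $f(w,w)$.
So $\tau(1,w,\beta)=(1,\tau w,\beta)$ defines a permutation of $D$ which
preserves $c$. Construct $\oG$ from $\Gamma$ by setting
\[
\oG(y)\cap C=\Gamma(\tau y)\cap C\qquad\text{for }y\in D,
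\]
and keeping the edges inside $C$ and inside $D$.

\begin{theorem}
The graph $\oG$ is strongly regular with the parameters of $\Gamma$.
\end{theorem}

\begin{proof}
Let $\chi_y=\chi(\Gamma(y)\cap C)$. For $y=(1,w,\beta)$ and $y'=(1,w',\beta')$,
condition \eqref{eq:adj} gives
\[
\chi_y^T\chi_{y'}=\sum_u\big|\{k:N(k)=c(y)f(u,u),\
N(k+f(w'-w,u))=c(y')f(u,u)\}\big| .
\]
Each summand depends only on the point $\langle u\rangle$. So the sum depends
only on $c(y)$, $c(y')$, and the orbit of $w'-w$ under the unitary group of $W$.
By Witt's theorem, $w'-w$ and $\tau(w'-w)$ lie in the same orbit. Hence
$\chi_y^T\chi_{y'}=\chi_{\tau y}^T\chi_{\tau y'}$. Moreover
$\chi_y^T\chi(C_u)=q+1$ for all $y$ and $u$.

By Lemma~\ref{lem:gram} there is an orthogonal matrix $M$ on $\RR^C$ which maps
each $\chi_y$ to $\chi_{\tau y}$ and fixes each $\chi(C_u)$. It fixes $\one$, and
it commutes with the adjacency matrix $\sum_u\chi(C_u)\chi(C_u)^T-I$ of $C$. So
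$\mathrm{diag}(M,I)$ conjugates the adjacency matrix of $\Gamma$ to that of
$\oG$.
\end{proof}

\begin{lemma}\label{lem:circles}
Let $\{x,y,z\}$ be a triangle of $\Gamma$ such that
$L=\Gamma[x]\cap\Gamma[y]\cap\Gamma[z]$ has size $q^2$. If two vertices outside
$L$ have three common neighbors in $L$, then they have the same neighbors in
$L$.
\end{lemma}

\begin{proof}
Scale the vectors so that $f(x,x)=1$, $y=x+\delta$, and $z=x+\delta'$ with
$\delta,\delta'\in x^\perp$ isotropic. The $3$-space $x^\perp$ contains no
singular $2$-space. So if $\delta$ and $\delta'$ are independent, then
$f(\delta,\delta')\neq0$ and $\langle x,y,z\rangle$ is non-degenerate. In that
case, for all $\zeta,\zeta'\in S$ there is a vector $w$ with $f(w,x)=1$,
$f(w,y)=\zeta$, and $f(w,z)=\zeta'$. We can achieve $f(w,w)=1$ by changing its
component in $\langle x,y,z\rangle^\perp$. Thus $|L|\geq(q+1)^2$, a
contradiction.

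Hence the triangle lies on the tangent $\{x+k\delta:k\in F\}$, and this set is
$L$. Let $w$ be a vertex outside $L$. If $f(\delta,w)\neq0$, then the neighbors
of $w$ in $L$ form a circle in the coordinate $k$. If $f(\delta,w)=0$, then $w$
has no neighbor $x'$ in $L$. Otherwise we could write $w=x'+\delta''$ with
$\delta''\notin\langle\delta\rangle$, and $\langle\delta,\delta''\rangle$ would
be a singular $2$-space in $x'^\perp$. Two circles with three common points
coincide.
\end{proof}

The proof also shows that, for every tangent, each vertex outside it is adjacent
to a circle or to none of its points.

\begin{theorem}\label{thm:herm}
The graph $\oG$ is not isomorphic to $\Gamma$.
\end{theorem}

\begin{proof}
As $q^2>2q+1$, there is $\gamma\in F$ with $N(\gamma)\neq1$ and
$\Tr\gamma\neq0$. Put $c=1-N(\gamma)$ and choose $\beta$ with $\Tr\beta=c$. The
vertices $y_k=(1,(k,k),\beta)$, $k\in F$, form a tangent $L\subseteq D$, and
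$c(y_k)=c$. We identify $L$ with $F$.

In $\oG$, a vertex of $D\setminus L$ is adjacent to a circle or to no point of
$L$. The neighbors in $L$ of $(0,u,t)\in C$ are the solutions of
\begin{equation}\label{eq:ellipse}
N(\bar t+k\bar u_1-\bar k\bar u_2)=c\,f(u,u).
\end{equation}
The map $k\mapsto k\bar u_1-\bar k\bar u_2$ is an $\FF_q$-linear bijection,
because $N(u_1)\neq N(u_2)$. So no three of these solutions are collinear.
Therefore, for $\kappa\in\FF_q\setminus\{0,1\}$,
\[
\oG[y_0]\cap\oG[y_1]\cap\oG[y_\kappa]=L .
\]
We show that $L$ violates the conclusion of Lemma~\ref{lem:circles} in $\oG$.

For $x=(0,(1,\bar\gamma),0)$, equation \eqref{eq:ellipse} reads
$N(k-\gamma\bar k)=c^2$. Substituting $k=\zeta+\gamma\bar\zeta$ gives
$k-\gamma\bar k=c\zeta$. So the neighbors of $x$ in $L$ form the set
\[
E=\{\zeta+\gamma\bar\zeta:\zeta\in S\}.
\]
Suppose that $E$ is a circle with center $k_0$. Since $|S|=q+1\geq4$, we have
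$\sum_{\zeta\in S}\zeta^i=0$ for $i=\pm1,\pm2$. Summing the elements of $E$ gives
$0=(q+1)k_0=k_0$. So
$N(\zeta+\gamma\bar\zeta)=1+N(\gamma)+\Tr(\bar\gamma\zeta^2)$ is constant on $S$,
that is, $\Tr(\bar\gamma\zeta^2)=\Tr\gamma$ for all $\zeta\in S$. Summing over
$S$ gives $\Tr\gamma=0$, a contradiction.

Let $K\colon N(k-k_0)=\rho$ be the circle through three points of $E$. Then
$K\neq E$. Choose $\beta'$ with $\beta+\bar\beta'=-k_0$, and choose $b\in F$ with
$\Tr\beta'+1+\Tr b=\rho/c$. The vertex $z=(1,(b+1,b),\beta')$ lies in
$D\setminus L$ and satisfies $c(z)=\rho/c$ and $f(y_k,z)=k-k_0$. So its neighbors
in $L$ form $K$. Thus $x$ and $z$ have three common neighbors in $L$, but not
the same neighbors in $L$.
\end{proof}

\section{Non-isotropic Points of Quadrics in Dimension Five}\label{sec:five}

\begin{lemma}\label{lem:triangles}
For every triangle of $\Gamma=NO^+(5,q)$, the value of $\nu_\Gamma$ is $2q^2-q$,
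$q^2+3q$, or $7q-4$. If its representatives are linearly independent and
pairwise orthogonal, then the value is $q^2+3q$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of the triangle. The space $W=\langle x,e\rangle^\perp$ is
hyperbolic of dimension $4$. The vertices of $\Gamma[x]$ are uniquely represented
by the vectors $x+w$ with $w\in W$ and $Q(w)=0$, and $f(x+w,x+w')=f(w,w')$. Let
the other two vertices be $x+w_1$ and $x+w_2$. We count the $w\in W$ with
$Q(w)=0$ and $f(w,w_1),f(w,w_2)\in\{0,1\}$.

If $w_2=cw_1$, then $c\notin\{0,1\}$ and the condition is $f(w,w_1)=0$. There are
$2q^2-q$ solutions. If $w_1,w_2$ are independent and orthogonal, then the pair of
values $(0,0)$ gives $q^2$ solutions and each other pair gives $q$. If
$f(w_1,w_2)=1$, then $w=\alpha w_1+\beta w_2+w'$ with $\alpha,\beta\in\{0,1\}$,
where $w'$ lies in the hyperbolic line $W\cap\langle w_1,w_2\rangle^\perp$ and
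$Q(w')=-\alpha\beta$. This gives $3(2q-1)+(q-1)=7q-4$ solutions.
\end{proof}

\begin{theorem}\label{thm:plus}
For $q\geq4$, the graph $NO^+(5,q)$ is not determined by its spectrum.
\end{theorem}

\begin{proof}
Take mutually orthogonal hyperbolic pairs $(x,x')$, $(u_1,u_1')$, $(u_2,u_2')$
with $e=x+x'$. Switch the cell $C=\{x+au_1+bu_2\}$ as in Section~\ref{sec:large},
with $c=1$ and $c'\notin\{0,1,2\}$. Then $g(c)=2$ and $g(c')=0$. The vectors
\[
y_1=x+u_1',\qquad y_2=x+u_2',\qquad y_3=x+u_1'+u_2'
\]
induce the functions $a$, $b$, $a+b$ on $C$. They are independent and pairwise
orthogonal, and they form a triangle of $\Gamma$ and of $\oG$. By
Lemmas~\ref{lem:change} and~\ref{lem:triangles},
$\nu_{\oG}(y_1,y_2,y_3)=q^2+3q-2$. This differs from the three values in
Lemma~\ref{lem:triangles}, since $q^2-4q+2\neq0$.
\end{proof}

\begin{theorem}\label{thm:five}
The graphs $NO^{\pm\perp}(5,5)$ are not determined by their spectrum.
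\end{theorem}

\begin{proof}
Let $W=\FF_5^3$ carry the symmetric form $B$ with matrix $\mathrm{diag}(1,1,\eta)$,
where $\eta\in\{1,2\}$. Extend it to $\FF_5\times W\times\FF_5$ by
\[
B\big((\alpha,w,\beta),(\alpha',w',\beta')\big)=\alpha\beta'+\alpha'\beta+B(w,w').
\]
Let $\Gamma$ be the orthogonality graph on the points $x$ for which $B(x,x)$ is a
non-zero square. The two values of $\eta$ give the two graphs in question. By
Witt's theorem $\nu_\Gamma$ is constant on triangles.

Let $\Delta$ be the analogous graph on the points of $W$. It is $5K_3$ for
$\eta=1$ and the Petersen graph for $\eta=2$. The set $C$ of vertices with
$\alpha=0$ is the union of the cocliques $C_u=\{(0,u,t):t\in\FF_5\}$ for
$u\in\Delta$. Two of them are completely joined or not joined at all, according
to $\Delta$. Every other vertex $(1,w,\beta)$ has exactly one neighbor in each
$C_u$, namely $(0,u,-B(w,u))$.

Let $\pi$ be a permutation of the vertices of $\Delta$. Construct $\oG$ by
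joining the $C_u$ according to the image $\Delta^\pi$, keeping all other
adjacencies. Let $M$ be the orthogonal matrix on $\RR^C$ which maps $\chi(C_u)$
to $\chi(C_{\pi(u)})$ and fixes the orthogonal complement of these vectors
pointwise. For $y\notin C$, the vector $\chi(\Gamma(y)\cap C)-\frac15\one$ lies
in that complement, so $M$ fixes $\chi(\Gamma(y)\cap C)$. Hence
$\mathrm{diag}(M,I)$ shows that $\oG$ is cospectral with $\Gamma$.

Take $\delta\in W$ with $B(\delta,\delta)=2$, and let $T$ be the set of vertices
of $\Delta$ in $\delta^\perp$. The points $y=(1,0,3)$ and $y'=(1,\delta,2)$ are
adjacent vertices, and their common neighbors in $C$ are the $(0,u,0)$ with
$u\in T$. For $u\in T$, the triangle $\{(0,u,0),y,y'\}$ has the same common
neighbors outside $C$ in $\Gamma$ and in $\oG$. Its common neighbors in $C$
correspond to the neighbors of $u$ in $T$, taken in $\Delta$ and in $\Delta^\pi$
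respectively. So it suffices to choose $\pi$ such that these two numbers differ.

For $\eta=2$ take $\delta=(0,0,1)$. Then $T$ consists of the adjacent points
$(1,0,0)$ and $(0,1,0)$, and we choose $\pi$ such that they are non-adjacent in
$\Delta^\pi$. For $\eta=1$ take $\delta=(1,1,0)$. Then $T$ consists of
$u=(0,0,1)$ and $(1,-1,\pm2)$, so $u$ has no neighbor in $T$. We choose $\pi$
such that it has one in $\Delta^\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(a) For $n\leq4$ the graphs are $K_3$, $3K_2$, $3K_4$, $5K_3$, $K_{3,3}$, the
Petersen graph, and the complement of the triangular graph $T(6)$. All of them
are determined by their spectrum \cite{BvM}. For $n=5$ and $q=3$ the parameters
are $(45,12,3,3)$ and $(36,15,6,6)$, for which there are $78$ and $32548$ graphs
respectively \cite{CDS,MS}. Theorems~\ref{thm:five} and~\ref{thm:large} cover the
remaining cases.

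(b) The graph $NU(3,2)$ is the complement of $4K_3$. For $q\geq3$, non-classical
unitals give graphs cospectral with, but not isomorphic to, $NU(3,q)$
\cite[Section 3]{IPS}. The complement of $NU(4,2)$ is one of $28$ graphs with
parameters $(40,12,2,4)$ \cite{Spence}. Theorems~\ref{thm:herm}
and~\ref{thm:large} cover the remaining cases.

(c) The graph $NO^\epsilon(5,3)$ is the complement of $NO^{\epsilon\perp}(5,3)$.
Theorems~\ref{thm:plus} and~\ref{thm:large} cover the remaining cases.
\end{proof}

\section{Future Work}

We could not decide the case of $NO^-(5,q)$ for $q\geq4$. This graph has no cell
of dimension $2$, and its analogue of the graph $\Delta$ in
Theorem~\ref{thm:five} has no edges. It is the point graph of a semipartial
geometry. Brown \cite{Brown} constructed other semipartial geometries with the
same parameters from Kantor's generalized quadrangles, when $q$ is odd and not a
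prime. For primes $q\geq5$ we know of no candidate for a cospectral mate.

We also have no upper bound to match Theorem~\ref{thm:many}. Its proof turns any
better lower bound on the number of affine designs into a better lower bound on
the number of graphs. Is $v\log^2v$ the correct order of the exponent?

\end{document}
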